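\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\bx}{\mathbf x}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\dimp}{\dim_{\mathrm P}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Beck-type theorems]{Continuum Beck theorems for $k$-planes in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the continuum Beck problem for planes of every dimension. Let $\cP^k(X)$ be the set of $k$-planes spanned by a Borel set $X\subset\R^n$.

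Our first result is a formula for $\dim\cP^k(X)$ in terms of the flats that carry $X$. It is a lower bound for every $X$, it is an equality when Hausdorff and packing dimensions agree on these flats, and it is attained for every arrangement of flats.

Our second result is a dichotomy. Let $\dim X>0$ and $m=\min\{\lceil\dim X\rceil,n-k\}$. Then
\[
\dim\cP^k(X)\ge(k+1)\min\{\dim X,n-k\},
\]
unless $X$ is covered, up to a set of smaller dimension, by flats $F_j$ of dimension at least $m$ with $\sum_j(\dim F_j-m+1)\le k$. We also prove a version with positive measure in the conclusion.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the planes spanned by a fractal set.

A \emph{flat} is an affine subspace of $\R^n$, possibly a point or $\R^n$ itself. Fix $1\le k\le n-1$. The flats of dimension $k$, or $k$-planes, form a manifold $A(k,n)$ of dimension $(k+1)(n-k)$. For $X\subset\R^n$, put
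\[
\cP^k(X)=\{P\in A(k,n)\mid P\text{ contains $k+1$ affinely independent points of }X\}.
\]
We write $\dim$ for Hausdorff dimension and $\dimp$ for packing dimension.

We begin with some history. Beck \cite{Beck} showed that $N$ points span $\gtrsim N^2$ lines unless a fixed proportion of them are collinear. For $k$-planes there are more obstructions. For instance, $N$ points on two skew lines span only $O(N)$ planes. The discrete problem was solved by Do \cite{Do} and Lund \cite{Lund}. Let $N_i$ be the least number of points that remain after deleting flats of positive dimension whose dimensions add up to at most $i$. Lund proved that the number of spanned $k$-planes is comparable to $N_0N_1\cdots N_k$ once $N_k$ exceeds a constant.

The continuum Beck problem asks for the size of $\cP^k(X)$ when $X$ is a Borel set. The following cases are known.
\begin{enumerate}[label=(\roman*)]
\item (Lines) If $\dim(X\setminus F)=\dim X$ for every $m$-plane $F$, then $\dim\cP^1(X)\ge2\min\{\dim X,m\}$. This is due to Orponen, Shmerkin and Wang \cite{OSW} in the plane and to Ren \cite{Ren} in $\R^n$. If $t=\inf_F\dim(X\setminus F)$ lies in $(0,\dim X)$, then $\dim\cP^1(X)\ge\dim X+t$, by Bright and Marshall \cite{BM}. They also raised the problem of an exact formula for $\dim\cP^1(X)$.
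\item (Hyperplanes) If $\dim(X\setminus\bigcup_jF_j)=\dim X$ whenever $\sum_j\dim F_j\le n-1$, then $\dim\cP^{n-1}(X)\ge n\min\{\dim X,1\}$. This is the main theorem of Bright, Ortiz and Zakharov \cite{BOZ}.
\item (Irreducible sets) If $X$ supports an $s$-Frostman measure that vanishes on every hyperplane, then $\dim\cP^k(X)\ge(k+1)\min\{s,n-k\}$ for all $k$. This is also in \cite{BOZ}. See \cite{GP} for an application to volumes of simplices.
\end{enumerate}

To our knowledge, no dichotomy for general Borel sets was known when $1<k<n-1$, and no analogue of Lund's product formula was known when $k\ge2$. The hypothesis of (ii) is not the right one for intermediate $k$. The union of two $3$-planes in general position in $\R^5$ satisfies it, but spans a family of $2$-planes of dimension only $7$, while $\dim A(2,5)=9$.

We need three definitions to state the formula. A probability measure is \emph{irreducible in} a flat $V$ if it gives full mass to $V$ and no mass to any smaller flat. We call $V$ a \emph{carrier} of $X$ if, for some $s\ge0$, there is an $s$-Frostman measure supported in $X$ and irreducible in $V$. The supremum of these $s$ is denoted by $s_X(V)$. Each point of $X$ is a carrier with $s_X=0$.

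Next, let $(V_0,\dots,V_k)$ be a tuple of flats, with repetitions allowed. For a nonempty $I\subset\{0,\dots,k\}$, let $V_I$ be the affine hull of $\bigcup_{i\in I}V_i$, and set
\begin{equation}\label{defc}
e(I)=\dim V_I+1-\#I,\qquad c_i=\min_{I\ni i}e(I).
\end{equation}
The tuple is \emph{admissible} if all $c_i\ge0$. In that case generic points $x_i\in V_i$ span a $k$-plane $P$, and $c_i$ is the codimension of $P\cap V_i$ in $V_i$ (Lemma \ref{generic}). Note that $c_i\le n-k$. Finally, put
\[
\beta_k(X)=\sup\sum_{i=0}^k\min\{s_X(V_i),c_i\},
\]
where the supremum runs over the admissible tuples of carriers of $X$. We agree that $\sup\emptyset=\dim\emptyset=0$.

\begin{theorem}\label{formula}
Let $X\subset\R^n$ be a Borel set. Then
\[
\dim\cP^k(X)\ge\beta_k(X).
\]
Suppose in addition that $X$ is a countable union of sets $X_\alpha\subset V_\alpha$, where each $V_\alpha$ is a carrier of $X$ and $\dimp X_\alpha\le s_X(V_\alpha)$. Then
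\[
\dim\cP^k(X)=\dimp\cP^k(X)=\beta_k(X).
\]
\end{theorem}

The second theorem expresses $\beta_k$ through coverings. Fix an integer $m\ge1$. The \emph{$m$-cost} of a finite, possibly empty, family $\cF$ of flats of dimension at least $m$ is $\sum_{F\in\cF}(\dim F-m+1)$. Set
\[
t_i(X,m)=\inf\Big\{\dim\Big(X\setminus\bigcup\cF\Big)\ \Big|\ \cF\text{ has $m$-cost at most }i\Big\}.
\]
Thus $\dim X=t_0\ge t_1\ge\cdots$.

\begin{theorem}\label{lund}
Let $X\subset\R^n$ be a Borel set with $t_k(X,m)>m-1$. Then
\[
\dim\cP^k(X)\ge\beta_k(X)\ge\sum_{i=0}^k\min\{t_i(X,m),m\}.
\]
The second inequality is an equality if $m=\min\{\lceil\dim X\rceil,n-k\}$.
\end{theorem}

For $m=1$ this is the continuum form of Lund's theorem. The case $t_k=\dim X$ gives the dichotomy.

\begin{corollary}\label{beck}
Let $X\subset\R^n$ be a Borel set with $\dim X>0$, and let $m=\min\{\lceil\dim X\rceil,n-k\}$. Either $\dim(X\setminus\bigcup\cF)<\dim X$ for some family $\cF$ of $m$-cost at most $k$, or
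\[
\dim\cP^k(X)\ge(k+1)\min\{\dim X,n-k\}.
\]
\end{corollary}

For $k=n-1$ this is (ii). Above the critical dimension we obtain positive measure.

\begin{theorem}\label{positive}
Let $X\subset\R^n$ be a Borel set with $t_k(X,n-k)>n-k$. Then $\cP^k(X)$ has positive measure in $A(k,n)$.
\end{theorem}

Theorem \ref{formula} is sharp for every arrangement of flats and every choice of dimensions on them. The exceptions in Corollary \ref{beck} and Theorem \ref{positive} are all needed. See Remarks \ref{sharp1} and \ref{sharp2}.

Bright and Gan \cite{BG} proved their radial projection estimates in $\R^n$ by projecting to a space of lower dimension without losing dimension, and applying a radial projection estimate there. Our argument has a similar shape. Their projection is a generic one, whereas the kernel of ours has to be spanned by points of $X$, so we descend one point at a time. Such a descent is used in \cite{BOZ} to prove (iii), where all the measures are irreducible in $\R^n$. We also take from \cite{BOZ} the notion of an irreducible measure and the way to build a Frostman measure on $A(k,n)$.

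There are two new ingredients. First, the inequalities $e(I)\ge\si$ survive each step of the descent, and they are what the radial projection theorems require at the next step. This handles all arrangements of flats at once. Second, a set of small dimension may be a poor set of centers from which to project a set of larger dimension. We show by an exchange argument that this situation never matters for a tuple that maximizes the sum in $\beta_k$.

The paper is organized as follows. Theorem \ref{formula} is proved in Section \ref{sec2}, Theorem \ref{lund} in Section \ref{sec3}, and Theorem \ref{positive} in Section \ref{sec4}.

\subsection{Some notations and tools}

We write $\#I$ for the cardinality of $I$, and $[k]=\{0,\dots,k\}$.

\begin{definition}
An \emph{$s$-Frostman measure} is a compactly supported Borel probability measure with $\mu(B_r)\lesssim r^s$ for all balls $B_r$. For a finite Borel measure $\mu$, we write $\dim\mu\ge\si$ if $\mu$ vanishes on all Borel sets of dimension less than $\si$.
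\end{definition}

\begin{remark}\label{standard}
We use the following standard facts; see \cite[Chapter 10]{Falconer} and \cite[Chapter 8]{Mattila}. We have $\dim\mu\ge\si$ if and only if, for every $\tau<\si$ and $\mu$-a.e.\ $x$, $\mu(B(x,r))=O(r^\tau)$. In this case, for each $\tau\in(0,\si)$, $\mu$ is a countable sum of its restrictions to compact sets, each a multiple of a $\tau$-Frostman measure. The property $\dim\mu\ge\si$ passes to countable sums and to absolutely continuous measures. It holds if $\mu$ has finite $\si$-energy.
\end{remark}

We quote two radial projection theorems.

\begin{theorem}[Ren \cite{Ren}]\label{ren}
Let $N\ge2$ and $0<\tau<s\le N-1$. Let $\mu,\nu$ be $s$-Frostman measures on $\R^N$ that have disjoint supports and vanish on all hyperplanes. Then, for $\mu\times\nu$-a.e.\ $(x,y)$, the $\de$-neighborhood of the line through $x$ and $y$ has $\nu$-measure $O(\de^\tau)$.
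\end{theorem}

This formulation follows from the case $k=1$ of \cite[Theorem 4.4]{BOZ}. There the conclusion is obtained, with a uniform constant, on a set of pairs of measure at least $1-\varepsilon$, for any $\varepsilon>0$. The hypothesis there is that, for a small $w>0$, the $w$-neighborhoods of all hyperplanes have sufficiently small mass. By compactness this holds for measures that vanish on hyperplanes.

\begin{theorem}[Orponen \cite{Orp1,Orp2}]\label{orponen}
Let $N\ge2$, and let $\nu$ be a compactly supported measure on $\R^N$ with finite $\tau$-energy, where $\tau>N-1$. The set of $x\notin\supp\nu$ such that the radial projection of $\nu$ from $x$ is not absolutely continuous on $\mathbb S^{N-1}$ has dimension at most $2(N-1)-\tau$.
\end{theorem}

\subsection{Projections from a subspace and generic tuples}

It is convenient to work projectively. Let $W$ be a Euclidean vector space and $\PP(W)$ the set of its lines through the origin. We represent these lines by unit vectors and use the metric $d(x,y)=|x\wedge y|$. The linear dimension of a subspace $U$ is called its rank, $\rk U$. A sum of subspaces and points of $\PP(W)$ means their linear span.

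For a subspace $Q$, identify $W/Q$ with $Q^\perp$, and let
\[
\pi_Q:\PP(W)\setminus\PP(Q)\to\PP(W/Q)
\]
be the quotient map. For $x,y\notin\PP(Q)$ we have
\begin{equation}\label{metric}
d(\pi_Qx,\pi_Qy)=\frac{\dist(y,Q+x)}{\dist(y,Q)}\ge\dist(y,Q+x).
\end{equation}
When $Q=x$ is a point, $\pi_x$ sends $y$ to the line through $x$ and $y$. In an affine chart it is the radial projection from $x$, with antipodal directions identified.

We regard $\R^n$ as an affine chart of $\PP(\R^{n+1})$. A flat $V$ becomes a subspace of rank $\dim V+1$, still denoted by $V$, and $A(k,n)$ becomes an open subset of the Grassmannian $G(k+1,n+1)$. These identifications are locally bi-Lipschitz. Now \eqref{defc} reads
\[
e(I)=\rk V_I-\#I,\qquad V_I=\sum_{i\in I}V_i,
\]
and it makes sense for nonzero subspaces of any $W$.

A probability measure $\mu$ on $\PP(V)$ is irreducible in $V$ if $\mu(\PP(Z))=0$ for every subspace $Z\not\supset V$. If in addition $V\not\subset Q$, then $\pi_Q\mu$ is defined and is irreducible in $(V+Q)/Q$.

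For $\bx=(x_0,\dots,x_k)$ with $x_i\in\PP(V_i)$, we always write
\[
P_I=\sum_{j\in I}x_j,\qquad P=P_{[k]},\qquad Q_i=P_{[k]\setminus\{i\}}.
\]

\begin{lemma}\label{generic}
Let $(V_0,\dots,V_k)$ be an admissible tuple of subspaces of $W$.
\begin{enumerate}[label=(\alph*)]
\item We have $e(I\cup I')+e(I\cap I')\le e(I)+e(I')$ whenever $I\cap I'\ne\emptyset$. Among the sets $I\ni i$ with $e(I)=c_i$ there is a smallest one, which we denote by $J_i$.
\item For every $\bx$ and $i$ we have $\rk(P+V_i)\le k+1+c_i$. Call $\bx$ \emph{generic} if $x_0,\dots,x_k$ are independent and equality holds for every $i$. If each $\mu_i$ is irreducible in $V_i$, then $\mu_0\times\dots\times\mu_k$-a.e.\ $\bx$ is generic.
\item If $\bx$ is generic and $J=J_i$, then the natural map $V_J/P_{J\setminus\{i\}}\to W/Q_i$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The inequality holds because $V_{I\cup I'}=V_I+V_{I'}$ and $V_{I\cap I'}\subset V_I\cap V_{I'}$. If $I$ and $I'$ contain $i$ and $e(I)=e(I')=c_i$, then both terms on the left are at least $c_i$, so both equal $c_i$. Hence these sets are closed under intersection.

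(b) We use the defect form of Rado's theorem \cite{Rado}: for subspaces $U_1,\dots,U_p$, the largest rank of a system of vectors $u_j\in U_j$ is
\[
\min_{I\subset\{1,\dots,p\}}\Big(\rk\sum_{j\in I}U_j+p-\#I\Big).
\]
Applied to $V_0,\dots,V_k$, it shows that some $\bx$ is independent. Applied to the images in $W/V_i$ of the $V_j$, $j\ne i$, it gives
\[
\max_{\bx}\rk(P+V_i)=\min_{I\ni i}(\rk V_I+k+1-\#I)=k+1+c_i.
\]
So each requirement in the definition of a generic tuple follows from the nonvanishing of a minor, which is a nonzero multilinear form in some of the variables $x_j\in V_j$. Such a form is nonzero almost everywhere. Indeed, by induction on the number of variables, it is a nonzero linear functional of the last variable for almost every value of the others, and the kernel of this functional has measure zero.

(c) We have $\rk(P+V_J)\ge\rk(P+V_i)=k+1+c_i$ and $\rk V_J=\#J+c_i$. Hence $\rk(P\cap V_J)\le\#J$, which forces $P\cap V_J=P_J$. Therefore $Q_i\cap V_J=Q_i\cap P_J=P_{J\setminus\{i\}}$.
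\end{proof}

\section{The dimension formula for spanned planes}\label{sec2}

This section contains the proof of Theorem \ref{formula}. The lower bound comes from the following statement about measures.

\begin{theorem}\label{measures}
Let $(V_0,\dots,V_k)$ be an admissible tuple of flats, and let $\mu_i$ be an $s_i$-Frostman measure irreducible in $V_i$. Put $w_i=\min\{s_i,c_i\}$, and assume that
\begin{equation}\label{ordered}
w_j\ge w_i\quad\text{whenever }j\in J_i.
\end{equation}
Then the $k$-planes spanned by independent points $x_i\in\supp\mu_i$ form a set of dimension at least $w_0+\dots+w_k$.
\end{theorem}

We first deduce the lower bound from it. This is the exchange argument.

\begin{proof}[Proof that Theorem \ref{measures} implies $\dim\cP^k(X)\ge\beta_k(X)$]
Take an admissible tuple of carriers $V_i$, with $s_i$-Frostman measures $\mu_i$ supported in $X$ and irreducible in $V_i$. It is enough to prove $\dim\cP^k(X)\ge\sum_iw_i$. Only finitely many tuples of length $k+1$ can be formed from the triples $(V_i,\mu_i,s_i)$, with repetitions allowed. We replace our tuple by one that maximizes $\sum_iw_i$ among the admissible ones. We claim that it satisfies \eqref{ordered}.

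Let $j\in J_i$ and $j\ne i$. Replace the $j$-th triple by a copy of the $i$-th, and mark the quantities of the new tuple with primes. If $j\notin I$, then $e'(I)=e(I)$. If $j\in I$, set $K=(I\setminus\{j\})\cup\{i\}$. Then $V'_I=V_K$ and $\#I\le\#K+1$, so $e'(I)\ge e(K)-1$. The set $K\cap J_i$ contains $i$ and omits $j$. By the minimality of $J_i$, we get $e(K\cap J_i)\ge c_i+1$. Lemma \ref{generic}(a) now gives
\[
e(K\cup J_i)\le e(K)+e(J_i)-e(K\cap J_i)\le e(K)-1\le e'(I).
\]
Since $K\cup J_i$ contains $I\cup\{i\}$, it follows that $e'(I)\ge c_l$ for every $l\in I\cup\{i\}$.

We conclude that $c'_l\ge c_l$ for $l\ne j$, and $c'_j\ge c_i$. Thus the new tuple is admissible, $w'_l\ge w_l$ for $l\ne j$, and $w'_j\ge w_i$. By maximality, $w_j\ge w_i$. So \eqref{ordered} holds, and Theorem \ref{measures} applies.
\end{proof}

Theorem \ref{measures} rests on two propositions. The first one is a single step of the descent, and the second one iterates it.

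\begin{proposition}\label{onepin}
Let $\si>0$, and let $\mu,\nu$ be irreducible in subspaces $U,V\subset W$, respectively. Suppose that $\dim\mu\ge\si$, $\dim\nu\ge\si$ and $\rk(U+V)\ge\si+2$. Then $\dim\pi_x\nu\ge\si$ for $\mu$-a.e.\ $x$.
\end{proposition}

\begin{proof}
Fix $0<\tau<s<\si$. It suffices to prove $\dim\pi_x\nu\ge\tau$ for $\mu$-a.e.\ $x$. Normalized restrictions of irreducible measures are irreducible. So, by Remark \ref{standard}, we may assume that $\mu$ and $\nu$ are $s$-Frostman, and we may split them further into countably many pieces.

\emph{Case 1: $U\not\subset V$.} Then $\mu$-a.e.\ $x$ lies outside $\PP(V)$. For such $x$, the map $\pi_x$ is a projective embedding of $\PP(V)$, hence bi-Lipschitz on it.

\emph{Case 2: $U\subsetneq V$.} We use Kaufman's energy argument \cite{Kaufman}. Since $\nu(\PP(U))=0$, we may assume that $\dist(y,U)\ge\rho>0$ on $\supp\nu$. Let $y\ne y'$ lie in $\supp\nu$, and let $L=y+y'$. For $x\in\PP(U)$, \eqref{metric} gives
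\[
d(\pi_xy,\pi_xy')\ge|x\wedge y\wedge y'|=d(y,y')\dist(x,L).
\]
If two points $x,x'\in\PP(U)$ are within $r$ of $L$, then
\[
\rho\,d(x,x')\le|x\wedge x'\wedge y|\le2r,
\]
because $L$ has rank $2$ and contains $y$. Hence $\mu\{x\mid\dist(x,L)\le r\}\lesssim r^s$, uniformly in $y$ and $y'$. It follows that
\[
\iiint d(\pi_xy,\pi_xy')^{-\tau}\,d\mu(x)\,d\nu(y)\,d\nu(y')\lesssim\iint d(y,y')^{-\tau}\,d\nu(y)\,d\nu(y')<\infty.
\]
So $\pi_x\nu$ has finite $\tau$-energy for $\mu$-a.e.\ $x$.

\emph{Case 3: $U=V$.} Let $N=\rk V-1$. Then $N\ge\si+1$, so $N\ge2$ and $s<N-1$. Take an affine chart $\R^N$ of $\PP(V)$. Its complement is null for both measures. Let $B,B'$ be disjoint closed balls in the chart, with rational centers and radii, such that $\mu(B)\nu(B')>0$. Apply Theorem \ref{ren} to the normalized restrictions $\mu|_B$ and $\nu|_{B'}$. For $x\in B$ and $y\in B'$, the points of $B'$ that project into $B(\pi_xy,\de)$ lie within $O(\de)$ of the line through $x$ and $y$. Therefore $\dim\pi_x(\nu|_{B'})\ge\tau$ for $\mu$-a.e.\ $x\in B$.

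There are countably many pairs $(B,B')$. Thus, for $\mu$-a.e.\ $x$, this bound holds for all rational balls $B'\not\ni x$. These balls cover $\R^N\setminus\{x\}$, and $\nu$ has no atoms. Hence $\dim\pi_x\nu\ge\tau$.
\end{proof}

\begin{proposition}\label{manypins}
Let $\si>0$ and $l\ge0$. For $i\in[l]$, let $\mu_i$ be irreducible in $V_i\subset W$, with $\dim\mu_i\ge\si$. Suppose that
\begin{equation}\label{slack}
\rk V_I\ge\#I+\si\quad\text{for every nonempty }I\subset[l].
\end{equation}
Then $\dim\pi_{x_1+\dots+x_l}\,\mu_0\ge\si$ for $\mu_1\times\dots\times\mu_l$-a.e.\ $(x_1,\dots,x_l)$.
\end{proposition}

\begin{proof}
Write $Q=x_1+\dots+x_l$. By Lemma \ref{generic}(b), $\pi_Q\mu_0$ is defined for almost every choice of the points. The condition $\dim\pi_Q\mu_0\ge\si$ defines a Borel set of tuples, by the description in terms of balls in Remark \ref{standard}. So Fubini's theorem applies to it.

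We induct on $l$. The case $l=0$ is the hypothesis on $\mu_0$. Let $l\ge1$. For $i<l$ we have $\rk(V_i+V_l)\ge\si+2$. By Proposition \ref{onepin}, for $\mu_l$-a.e.\ $x_l$ each measure $\mu_i'=\pi_{x_l}\mu_i$, $i<l$, satisfies $\dim\mu_i'\ge\si$. This measure is irreducible in $V_i'=(V_i+x_l)/x_l$.

We check \eqref{slack} for the new subspaces. Let $I\subset[l-1]$ be nonempty. If $V_l\not\subset V_I$, then almost every $x_l$ lies outside $V_I$, and $\rk V_I'=\rk V_I\ge\#I+\si$. If $V_l\subset V_I$, then
\[
\rk V'_I=\rk V_{I\cup\{l\}}-1\ge\#I+\si.
\]
Thus, for almost every $x_l$, the induction hypothesis applies to $\mu_0',\dots,\mu_{l-1}'$ in $W/x_l$. Since $\pi_Q=\pi_{Q/x_l}\circ\pi_{x_l}$, and $Q/x_l$ is spanned by $\pi_{x_l}x_1,\dots,\pi_{x_l}x_{l-1}$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{measures}]
Fix $i$ with $w_i>0$, and let $J=J_i$. By \eqref{ordered}, every $j\in J$ has $s_j\ge w_i$ and $c_j\ge w_i$. In particular, $e(I)\ge w_i$ for all nonempty $I\subset J$. Proposition \ref{manypins}, applied to $(\mu_j)_{j\in J}$ with $\si=w_i$, gives
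\[
\dim\pi_{P_{J\setminus\{i\}}}\mu_i\ge w_i
\]
for almost every $\bx$. By Lemma \ref{generic}(c), $\pi_{Q_i}\mu_i$ is the image of this measure under a projective embedding. So $\dim\pi_{Q_i}\mu_i\ge w_i$ for almost every $\bx$.

Choose $\tau_i\in(0,w_i)$ if $w_i>0$, and $\tau_i=0$ otherwise. The subspace $Q_i$ does not depend on $x_i$. By Remark \ref{standard} and Fubini's theorem, for almost every $\bx$ there is $C$ such that
\begin{equation}\label{uniform}
\dist(x_i,Q_i)\ge C^{-1},\qquad(\pi_{Q_i}\mu_i)\big(B(\pi_{Q_i}x_i,r)\big)\le Cr^{\tau_i}
\end{equation}
for all $i$ and all $r>0$. Choose a compact set $G\subset\prod_i\supp\mu_i$ of positive product measure on which \eqref{uniform} holds with a single $C$. We take its diameter so small that, for all $\bx,\bx'\in G$, the point $x_i'$ is at distance at least $(2C)^{-1}$ from $Q_i=Q_i(\bx)$.

Measure the distance between two subspaces by the operator norm of the difference of their orthogonal projections. Suppose that $\bx,\bx'\in G$ span subspaces $P,P'$ at distance at most $\de$. Then $\dist(x_i',P)\le\de$, and \eqref{metric} gives
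\[
d(\pi_{Q_i}x_i,\pi_{Q_i}x_i')\le2C\de\qquad(i\in[k]).
\]
For fixed $\bx$, these conditions confine $\bx'$ to a product set. By \eqref{uniform}, this set has measure $\lesssim\de^{\tau_0+\dots+\tau_k}$. So the image of $(\prod_i\mu_i)|_G$ under $\bx\mapsto P$ gives mass $\lesssim\de^{\tau_0+\dots+\tau_k}$ to every set of diameter $\de$. We apply the mass distribution principle and let $\tau_i\to w_i$.
\end{proof}

The second half of Theorem \ref{formula} follows from the lower bound and the next proposition, with $s_\alpha=s_X(V_\alpha)$.

\begin{proposition}\label{upper}
Let $X$ be a countable union of sets $X_\alpha$, where $X_\alpha$ lies in a flat $V_\alpha$ and $\dimp X_\alpha\le s_\alpha$. Then
\begin{equation}\label{upperbound}
\dimp\cP^k(X)\le\sup\sum_{i=0}^k\min\{s_{\alpha_i},c_i\},
\end{equation}
where the supremum runs over the admissible tuples $(V_{\alpha_0},\dots,V_{\alpha_k})$.
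\end{proposition}

\begin{proof}
By countable stability, we may fix $\alpha_0,\dots,\alpha_k$ and consider only the planes $P$ spanned by independent points $x_i\in X_{\alpha_i}$. If there is such a plane, the tuple is admissible, and $0\le c_i\le\dim V_{\alpha_i}$. If $s_{\alpha_i}\le c_i$, put $Y_i=X_{\alpha_i}$. Otherwise let $Y_i$ be the union of a countable dense family of $c_i$-planes in $V_{\alpha_i}$. In both cases $\dimp Y_i\le\min\{s_{\alpha_i},c_i\}$.

By Lemma \ref{generic}(b), $P\cap V_{\alpha_i}$ has codimension at most $c_i$ in $V_{\alpha_i}$. So some $c_i$-plane in $V_{\alpha_i}$ meets it transversally at $x_i$, and all nearby $c_i$-planes in $V_{\alpha_i}$ meet it near $x_i$. Thus, in both cases, $P\cap Y_i$ contains points $y_i$ arbitrarily close to $x_i$. If they are close enough, $y_0,\dots,y_k$ are independent and span $P$. The span is a locally Lipschitz function of an independent tuple, and $\dimp\prod_iY_i\le\sum_i\dimp Y_i$ by \cite[Theorem 8.10]{Mattila}. This proves \eqref{upperbound}.
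\end{proof}

\begin{remark}\label{sharp1}
Take any countable family of flats $V_\alpha$, of dimensions $d_\alpha$, and any numbers $0<s_\alpha\le d_\alpha$. Let $X_\alpha\subset V_\alpha$ be a product of $d_\alpha$ central Cantor sets, or intervals, of dimension $s_\alpha/d_\alpha$. Its natural measure is $s_\alpha$-Frostman and irreducible in $V_\alpha$, and $\dimp X_\alpha=s_\alpha$. For $X=\bigcup X_\alpha$, Theorem \ref{formula} and Proposition \ref{upper} show that $\dim\cP^k(X)$ equals the right side of \eqref{upperbound}. For example, for two $3$-planes $V,V'$ in general position in $\R^5$ and $k=2$, the tuple $(V,V,V')$ is optimal and gives $2+2+3=7$.

Some assumption on packing dimension is needed for equality. There are compact sets $A,B\subset\R$ of dimension $0$ with $\dim(A\times B)=1$. If $X$ consists of copies of $A$ and $B$ on two parallel lines, then $\beta_1(X)=0$ and $\dim\cP^1(X)=1$.
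\end{remark}

\section{The continuum form of Lund's theorem}\label{sec3}

Here we prove Theorem \ref{lund}. The task is to find a good tuple of carriers. We choose them greedily, using the uncrossing argument for submodular functions; see Edmonds \cite{Edmonds}. A related selection for $m=1$ appears in \cite{BOZ}.

\begin{lemma}\label{select}
Let $X\subset\R^n$ be a Borel set, and let $m-1<s_i<t_i(X,m)$ for $i\in[k]$. Then there are flats $V_i$, and $s_i$-Frostman measures $\mu_i$ supported in $X$ and irreducible in $V_i$, such that $e(I)\ge m$ for every nonempty $I\subset[k]$.
\end{lemma}

\begin{proof}
Suppose that $V_0,\dots,V_{i-1}$ have been chosen, where $i\ge0$, and that $e(I)\ge m$ for all nonempty $I\subset\{0,\dots,i-1\}$. Call such an $I$ \emph{tight} if $e(I)=m$. By Lemma \ref{generic}(a), whose inequality holds for any tuple, the union of two intersecting tight sets is tight. So the maximal tight sets are disjoint. Let $\cF$ be the family of flats $V_I$, with $I$ a maximal tight set. For these sets $\dim V_I-m+1=\#I$. Hence $\cF$ has $m$-cost at most $i$, and
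\[
\dim\Big(X\setminus\bigcup\cF\Big)>s_i.
\]

By Frostman's lemma there is an $s_i$-Frostman measure supported in $X\setminus\bigcup\cF$. Let $V_i$ be a flat of least dimension to which it gives positive mass, and let $\mu_i$ be its normalized restriction to $V_i$. Then $\mu_i$ is irreducible in $V_i$, and $V_i$ lies in no member of $\cF$.

We have $e(\{i\})=\dim V_i\ge s_i>m-1$, so $e(\{i\})\ge m$. Let $I\subset\{0,\dots,i-1\}$ be nonempty. If $I$ is not tight, then $e(I\cup\{i\})\ge e(I)-1\ge m$. If $I$ is tight, then $V_i\not\subset V_I$, so $e(I\cup\{i\})\ge e(I)=m$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lund}]
Write $t_i=t_i(X,m)$. All of $t_0,\dots,t_k$ exceed $m-1$, so Lemma \ref{select} applies. It gives a tuple of carriers with $c_i\ge m$ and $s_X(V_i)\ge s_i$. Letting $s_i\to t_i$, we obtain $\beta_k(X)\ge\sum_i\min\{t_i,m\}$. The inequality $\dim\cP^k(X)\ge\beta_k(X)$ is part of Theorem \ref{formula}.

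Now let $m=\min\{\lceil\dim X\rceil,n-k\}$. Take any admissible tuple of carriers, ordered so that the numbers $w_i=\min\{s_X(V_i),c_i\}$ are nonincreasing. Since $s_X(V_i)\le\dim X$ and $c_i\le n-k$, we have $w_i\le m$. It remains to show that $w_i\le t_i$.

This is clear if $w_i\le m-1$. Otherwise $c_0,\dots,c_i\ge m$. Let $\cF$ have $m$-cost at most $i$. If $F\in\cF$ and the set $I=\{j\le i\mid V_j\subset F\}$ is nonempty, then
\[
m\le e(I)\le\dim F+1-\#I.
\]
So $F$ contains $V_j$ for at most $\dim F-m+1$ indices $j\le i$. Consequently some $V_j$ with $j\le i$ lies in no member of $\cF$. A measure irreducible in $V_j$ vanishes on $\bigcup\cF$. Therefore $\dim(X\setminus\bigcup\cF)\ge s_X(V_j)\ge w_i$.
\end{proof}

\begin{remark}\label{sharp2}
Every family $\cF$ of $m$-cost at most $k$ is a real obstruction. Suppose that $X\subset\bigcup\cF$. Any tuple of $k+1$ members of $\cF$ repeats some $F$ at least $\dim F-m+2$ times, and $c_i\le m-1$ at these indices. Proposition \ref{upper} gives
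\[
\dim\cP^k(X)\le k\min\{\dimp X,n-k\}+m-1.
\]
If $\dimp X=\dim X$ and $m$ is as in Corollary \ref{beck}, this is less than $(k+1)\min\{\dim X,n-k\}$. If $m=n-k$, it shows that $\cP^k(X)$ has measure zero. The threshold $n-k$ in Theorem \ref{positive} cannot be lowered either, since $\dim\cP^k(X)\le(k+1)\dimp X$.
\end{remark}

\section{Sets of spanned planes of positive measure}\label{sec4}

In this section $m=n-k$ and $W=\R^{n+1}$. Absolute continuity on a projective space or a Grassmannian refers to the rotation invariant measure. Theorem \ref{positive} reduces to the following proposition.

\begin{proposition}\label{ac}
Let $\si>m$. For $i\in[k]$, let $\mu_i$ be irreducible in $V_i\subset W$, with $\dim\mu_i\ge\si$. Suppose that $e(I)\ge m$ for every nonempty $I\subset[k]$. Then the distribution of $P$ under $\mu_0\times\dots\times\mu_k$ is absolutely continuous on $G(k+1,n+1)$.
\end{proposition}

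\begin{proof}[Proof that Proposition \ref{ac} implies Theorem \ref{positive}]
Choose $\si$ with $m<\si<t_k(X,m)$, and apply Lemma \ref{select} with all $s_i=\si$. The resulting distribution of $P$ is an absolutely continuous probability measure, carried by a countable union of compact subsets of $\cP^k(X)$.
\end{proof}

We will replace the measures $\mu_i$ by invariant measures, one at a time. The centers that have already been replaced are handled by the next lemma. Its proof is the usual transversality argument for Marstrand's theorem; compare \cite[Theorem 9.7]{Mattila}.

\begin{lemma}\label{marstrand}
Let $r\ge1$ and $\rk W'=r+m+1$. Let $U_1,\dots,U_r\subset W'$ be nonzero subspaces, and let $\la$ be the product of the invariant probability measures on the $\PP(U_j)$. For $u=(u_1,\dots,u_r)$, write $S_u=u_1+\dots+u_r$. Let $\nu$ be a probability measure on $\PP(W')$ with $\dim\nu\ge\si>m$. Suppose that, for $\nu\times\la$-a.e.\ $(y,u)$,
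\begin{equation}\label{open}
\rk(y+S_u)=r+1,\qquad y+S_u+U_j=W'\quad(1\le j\le r).
\end{equation}
Then $\pi_{S_u}\nu$ is absolutely continuous on $\PP(W'/S_u)$ for $\la$-a.e.\ $u$.
\end{lemma}

\begin{proof}
The pairs satisfying \eqref{open} form an open set. It is a countable union of products $B\times B'$, where $B$ is a closed ball and $B'$ is a product of closed balls. So we may fix one such product, assume that $\nu$ is supported in $B$ and has finite $m$-energy, and consider only $u\in B'$. We claim that, for distinct $y,y'\in B$,
\begin{equation}\label{transversal}
\la\{u\in B'\mid d(\pi_{S_u}y,\pi_{S_u}y')\le\de\}\lesssim\eta^m,\qquad\eta=\frac{\de}{d(y,y')}.
\end{equation}

We may assume that $\eta\le1/2$. Let $v$ be a unit vector in $y+y'$ orthogonal to $y$. For $u$ in the set in \eqref{transversal}, \eqref{metric} gives $\dist(v,y+S_u)\le\eta$. Thus $v$ is within $\eta$ of a linear combination of the unit vectors $y,u_1,\dots,u_r$. Since $v$ is at distance $1$ from the line $y$, the coefficient of some $u_j$ has modulus at least $1/(2r)$. Hence
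\begin{equation}\label{near}
\dist(u_j,Z+v)\le2r\eta,\qquad Z=y+\sum_{l\ne j}u_l.
\end{equation}

Fix $j$ and the points $u_l$, $l\ne j$. The space $Z^\perp$ has rank $m+1$. By \eqref{open}, the orthogonal projection $U_j\to Z^\perp$ is onto, and by compactness it has a right inverse of norm $O(1)$. Choose a subspace of $(Z+v)^\perp$ of rank $m$. The orthogonal projection of $U_j$ to it also has a right inverse of norm $O(1)$. So \eqref{near} places $u_j$ within $O(\eta)$ of a fixed subspace of codimension $m$ in $U_j$. This has probability $O(\eta^m)$. Summing over $j$ proves \eqref{transversal}.

By \eqref{transversal} and Fatou's lemma,
\[
\int_{B'}\int\liminf_{\de\to0}\frac{(\pi_{S_u}\nu)(B(\pi_{S_u}y,\de))}{\de^m}\,d\nu(y)\,d\la(u)\lesssim\iint\frac{d\nu(y)\,d\nu(y')}{d(y,y')^m}<\infty.
\]
The space $\PP(W'/S_u)$ has dimension $m$. A measure on it whose lower density is finite at almost every point, with respect to the measure itself, is absolutely continuous \cite[Theorem 2.12]{Mattila}.
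\end{proof}

\subsection{Proof of Proposition \ref{ac}}

We may assume that $\si\le m+1$. Since $e([k])\le n-k=m$, all the $c_i$ equal $m$. So for generic $\bx$,
\begin{equation}\label{onto}
Q_i+V_i=P+V_i=W\qquad(i\in[k]).
\end{equation}
Let $\la_i$ be the invariant probability measure on $\PP(V_i)$. It is irreducible in $V_i$, and $\dim\la_i\ge\si$ because $\PP(V_i)$ carries $\mu_i$. Call an index $i$ \emph{rough} if $\mu_i\ne\la_i$. We induct on the number of rough indices.

Suppose that there are none. The tangent space to the Grassmannian at $P$ is $\mathrm{Hom}(P,W/P)$. By \eqref{onto}, the map $\bx\mapsto P$ on $\prod_i\PP(V_i)$ is a submersion at every generic $\bx$. The generic tuples have full measure, so the conclusion holds.

For the induction step, it suffices to find a rough index $i$ such that
\begin{equation}\label{claim}
\pi_{Q_i}\mu_i\text{ is absolutely continuous on }\PP(W/Q_i)\text{ for a.e. }(x_j)_{j\ne i}.
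\end{equation}
Indeed, a surjective linear map sends a nondegenerate Gaussian to a nondegenerate Gaussian. So, by \eqref{onto}, $\pi_{Q_i}\la_i$ has the same null sets as the invariant measure. Also, $P$ is determined by $Q_i$ and $\pi_{Q_i}x_i$. Hence \eqref{claim} implies that the distribution of $P$ is absolutely continuous with respect to the distribution obtained when $\mu_i$ is replaced by $\la_i$. The induction hypothesis applies to the latter.

Choose a rough index $i$ for which $\#J_i$ is least. Let $J=J_i$, and let $R$ be the set of rough indices in $J$. Then
\begin{equation}\label{strict}
e(I)\ge m+1\ge\si\quad\text{if }I\subsetneq J\text{ and }I\cap R\ne\emptyset.
\end{equation}
Otherwise $e(I)=m$, and any $j\in I\cap R$ would have $J_j\subset I$, contrary to the choice of $i$. Note that $J\ne\{i\}$, since $e(\{i\})=\rk V_i-1\ge\si>m$.

The map in Lemma \ref{generic}(c) is an injection between spaces of rank $m+1$, hence an isomorphism. So \eqref{claim} follows once we show that $\pi_{P_{J\setminus\{i\}}}\mu_i$ is almost surely absolutely continuous on $\PP(V_J/P_{J\setminus\{i\}})$. There are two cases.

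\emph{Case 1: $R=J$.} Choose $j\in J\setminus\{i\}$, and put $Q=P_{J\setminus\{i,j\}}$. By \eqref{strict}, Proposition \ref{manypins} applies to the tuples indexed by $J\setminus\{j\}$ and by $J\setminus\{i\}$. Thus, for almost every $Q$, both $\nu=\pi_Q\mu_i$ and $\mu=\pi_Q\mu_j$ have dimension at least $\si>m$. They live on $\PP(V_J/Q)$, and
\[
\rk(V_J/Q)=(\#J+m)-(\#J-2)=m+2.
\]
As in \cite{BG}, we have reached a space where the radial projection estimate for sets of codimension less than one applies.

Take an affine chart $\R^{m+1}$ whose complement is null for $\mu$ and $\nu$, and fix $\tau\in(m,\si)$. Write $\nu$ as a countable sum of compactly supported measures of finite $\tau$-energy. Apply Theorem \ref{orponen} to the restriction of each of them to each closed rational ball. The exceptional sets have dimension at most $2m-\tau<m$, so they are $\mu$-null. The rational balls that omit $x$ cover everything except $x$, and $\nu$ has no atoms. Therefore $\pi_x\nu$ is absolutely continuous for $\mu$-a.e.\ $x$. For $x=\pi_Qx_j$, this measure is $\pi_{P_{J\setminus\{i\}}}\mu_i$.

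\emph{Case 2: $R\ne J$.} Put $Q=P_{R\setminus\{i\}}$. By \eqref{strict}, Proposition \ref{manypins} applies to the tuple indexed by $R$. So $\nu=\pi_Q\mu_i$ has dimension at least $\si$ for almost every $Q$. Set
\[
W'=V_J/Q,\qquad U_j=(V_j+Q)/Q\quad(j\in J\setminus R),\qquad r=\#(J\setminus R).
\]
Then $\rk W'=r+m+1$. For $j\in J\setminus R$, the measure $\pi_Q\mu_j=\pi_Q\la_j$ has the same null sets as the invariant measure on $\PP(U_j)$.

Since $e(J)=m$, all the numbers $c_j$ of the subtuple $(V_j)_{j\in J}$ equal $m$. By Lemma \ref{generic}(b) for this subtuple, almost surely the points $x_j$, $j\in J$, are independent and $P_J+V_j=V_J$ for all $j\in J$. Modulo $Q$, this is \eqref{open} with $y=\pi_Qx_i$ and $u_j=\pi_Qx_j$. By Lemma \ref{marstrand}, the measure $\pi_{S_u}\nu=\pi_{P_{J\setminus\{i\}}}\mu_i$ is almost surely absolutely continuous.

This proves \eqref{claim}, and with it Proposition \ref{ac}.\qed

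\end{document}
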